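\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\ca}{\mathrm{C}^*}
\newcommand{\ip}[1]{\langle #1 \rangle}
\newcommand{\mt}{\varnothing}
\newcommand{\sot}{\textsc{sot}}
\newcommand{\wot}{\textsc{wot}}
\newcommand{\ep}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\Fn}{\mathbb{F}_n^+}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\H}{\mathcal{H}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
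\newcommand{\fI}{\mathfrak{I}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ran}{\operatorname{Ran}}

\begin{document}

\title[The C*-envelope of a type L algebra]%
{A Douglas--Rudin Theorem and the C*-envelope\\
of Type L Free Semigroup Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{47L80, 47L55, 46L05}

\begin{abstract}
We determine the C*-envelope of the non-commutative analytic Toeplitz
algebra $\fL_n$ for $2\le n<\infty$, and hence of every type L free
semigroup algebra. This counterpart of $L^\infty(\bT)$ is a simple,
monotone complete AW*-factor of type III. It has no normal states and no
separable representations. A generic isometry in $\fL_n$ becomes unitary
in the envelope, and the fractions $AU^*$ with such denominators are norm
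dense. This yields a version of Cuntz's uniqueness theorem for $\fL_n$.
The basic tool is that every self-adjoint Toeplitz operator on Fock space
is compressed nearly to a scalar, in norm, by an isometry in $\fL_n$. It
also gives a short proof of Kennedy's theorem on wandering vectors. We
show that a row isometry on a separable space is absolutely continuous
exactly when its functional calculus extends to a homomorphism of $\fL_n$
which preserves isometries, with no continuity assumed. Some type L
algebras are found to be the closed span of their unitaries.
\end{abstract}
\maketitle

A free semigroup algebra is the unital \wot-closed algebra generated by
isometries $S_1,\dots,S_n$ with orthogonal ranges. Davidson and Pitts
\cite{DP1} proposed these algebras as invariants for representations of the
Cuntz algebra $\O_n$. The basic example is the algebra $\fL_n$ generated by
the left creation operators on Fock space. Through the work of Popescu,
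Arias, Davidson and Pitts \cite{Pop_fact,Pop_multi,AP,DP1,DP2}, it has
become the standard non-commutative analogue of $H^\infty$. Free semigroup
algebras canonically isomorphic to $\fL_n$ are said to be of type L. By the
structure theorem of Davidson, Katsoulis and Pitts \cite{DKP}, every free
semigroup algebra is assembled from a type L corner and a left ideal of a
von Neumann algebra.

Davidson, Li and Pitts \cite{DLP} introduced absolute continuity into this
subject, and used it to prove a Kaplansky density theorem. They conjectured
that absolutely continuous representations are of type L, and suggested
that type L representations always have wandering vectors. Following a
partial result of Davidson and Yang \cite{DY}, Kennedy \cite{Ken1,Ken2}
proved both statements by dual algebra methods. The theory has since been
extended to directed graphs \cite{DDL}, and there are Lebesgue
decompositions for functionals on $\fL_n$ \cite{KY} and for non-commutative
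measures \cite{JM}.

All of this was done without a counterpart of $L^\infty(\bT)$. Indeed, the
definition of absolute continuity in \cite{DLP} was designed to get around
the lack of a boundary with a measure on it. There is nevertheless a
canonical candidate. The algebra $L^\infty(\bT)$ is the C*-envelope of
$H^\infty$, just as $\mathrm{C}(\bT)$ is the C*-envelope of the disk
algebra. For the non-commutative disk algebra $\fA_n$, the envelope is
$\O_n$ by theorems of Cuntz \cite{Cu} and Popescu \cite{Pop_disc}. As far
as we know, the envelope of $\fL_n$ has not been determined. One might
expect it to be the quotient of $\ca(\fL_n)$ by the compact operators, or
perhaps a von Neumann algebra generated by $\O_n$. It is neither.

The main purpose of this paper is to describe this envelope, which we call
$\fB_n$. Like $L^\infty(\bT)$, it is monotone complete. Like $\O_n$, it is
simple and purely infinite. So it is an AW*-factor of type III
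(Theorem~\ref{T:monotone}). However it has no normal state, and no non-zero
representation on a separable space (Theorem~\ref{T:wild}). AW*-factors
which are not von Neumann algebras are called wild. The familiar examples,
going back to Dyer, Takenouchi and Wright, are built from algebras of Borel
functions modulo meagre sets or by an order completion; see \cite{SW}. Here
a wild factor appears as the unique simple quotient of the concrete
C*-algebra $\ca(\fL_n)$, and no completion is taken.

The proof shows that the function theory of $\fL_n$ is closer to that of
$H^\infty$ than Fock space suggests. A classical inner function is unitary
on the boundary, whereas the generators of $\fL_n$ can never become
unitary. We show that a \emph{generic} isometry $U\in\fL_n$ is unitary in
$\fB_n$, and that the fractions $AU^*$ with $A\in\fL_n$ and $U$ of this
kind are norm dense in $\fB_n$ (Theorem~\ref{T:DR}). This is the free form
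of the theorem of Douglas and Rudin \cite{DR}. A uniqueness theorem in the
manner of Cuntz follows, and so does the hyperrigidity of $\fL_n$ in its
envelope (Theorem~\ref{T:unique}).

Everything rests on a compression theorem which is false in one variable.
For every self-adjoint Toeplitz operator $T$ on Fock space, there is an
isometry $V\in\fL_n$ such that $V^*TV$ is close in norm to the constant
term of $T$ (Theorem~\ref{T:compress}). The existence of wandering vectors
follows from this in a few lines, so we obtain a new proof of the
conjectures of \cite{DLP}. We also find that absolute continuity on a
separable space is an algebraic property: it holds precisely when the
representation extends to a homomorphism of $\fL_n$ taking isometries to
isometries (Theorem~\ref{T:auto}). No such representation factors through
$\fB_n$. On the other hand, any countable family of isometries which are
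unitary in $\fB_n$ is already unitary in some absolutely continuous
representation (Theorem~\ref{T:example}).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{S:prelim}

This section fixes notation and collects some standard facts. Throughout,
$2\le n<\infty$.

The Fock space $\F=\ell^2(\Fn)$ has an orthonormal basis $\xi_w$ indexed by
the words in $1,\dots,n$. We write $\xi$ for the vacuum vector $\xi_\mt$.
Set $L_w\xi_v=\xi_{wv}$ and $R_w\xi_v=\xi_{vw}$. A \emph{polynomial} is a
linear combination of the $L_w$. The norm closure of the polynomials is
$\fA_n$, and their \wot-closure is $\fL_n$. The \wot-closed algebra $\fR_n$
generated by the $R_w$ is the commutant of $\fL_n$, and conversely. Every
element of $\fL_n$ is the \sot-limit of a bounded sequence of polynomials;
see \cite{DP1}. The unitary which reverses words interchanges $\fL_n$ and
$\fR_n$, so every statement about one has a mirror image for the other.

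The state $\phi_0(T)=\ip{T\xi,\xi}$ is multiplicative on $\fL_n$, where its
kernel is denoted by $\fL_{n,0}$. Since $\xi$ is cyclic for $\fR_n$, the
metric $\|(A-B)\xi\|$ induces the strong operator topology on bounded
subsets of $\fL_n$. The isometries in $\fL_n$ form a complete separable
space in this metric.

A representation $\sigma$ of $\fA_n$ on $\H$ is \emph{$*$-extendible} if
the $S_i=\sigma(L_i)$ are isometries with orthogonal ranges. The identity
representation is denoted by $\lambda$. A vector $x$ is \emph{wandering} if
the vectors $S_wx$ are orthonormal. An \emph{intertwiner} is a bounded
operator $X:\F\to\H$ with $XL_i=S_iX$. One calls $\sigma$ \emph{absolutely
continuous} if its vector functionals extend weak-$*$ continuously to
$\fL_n$. It is \emph{type L} if it extends to a completely isometric
weak-$*$ homeomorphism of $\fL_n$ onto the \wot-closure $\fS$ of
$\sigma(\fA_n)$. We will quote three facts from \cite{DLP} about an
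absolutely continuous $\sigma$. Every vector is in the range of an
intertwiner \cite[Theorem~2.7]{DLP}. The representation
$\sigma\oplus\lambda$ is type L \cite[Theorem~3.4]{DLP}. If $\sigma$ has a
wandering vector, then it is type L and is spanned by wandering vectors
\cite[Lemma~3.2]{DLP}.

The wandering vectors in $\F$ are the vectors $R\xi$, where $R$ is an
isometry in $\fR_n$. For an isometry $V\in\fL_n$, put
\[
 d(V)=\inf\{\|V\xi-R\xi\| : R\in\fR_n \text{ is an isometry}\}.
\]
Then $d(L_w)=0$. Since $VW\xi-R'R\xi=V(W\xi-R'\xi)+R'(V\xi-R\xi)$, we have
\begin{equation}\label{E:subadd}
 d(VW)\le d(V)+d(W).
\end{equation}
We will often improve an isometry $V$ by multiplying it on the right by
further isometries. By \eqref{E:subadd}, an inequality $d(V)<\ep$ is
retained as long as $d$ is small enough on the new factors.

The space of \emph{Toeplitz operators} is
\[
 \T_n=\{T\in\B(\F) : R_i^*TR_j=\delta_{ij}T \text{ for } 1\le i,j\le n\}.
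\]
It is a \wot-closed operator system, and $A^*\T_nB\subset\T_n$ for
$A,B\in\fL_n$. The following factorization is due to Popescu
\cite{Pop_fact,Pop_multi}.

\begin{lem}\label{L:factor}
If $T\in M_m(\T_n)$ is positive and invertible, then $T=A^*A$ for an
invertible element $A$ of $M_m(\fL_n)$.
\end{lem}

\begin{proof}
The operators $S_i=T^{1/2}R_i^{(m)}T^{-1/2}$ are isometries with orthogonal
ranges. By similarity, $\sum_i\ran S_i$ has codimension $m$ and
$\bigcap_k\sum_{|w|=k}\ran S_w=\{0\}$. The Wold decomposition
\cite{Pop_diln} provides a unitary $W$ with $WS_i=R_i^{(m)}W$. Then
$A=WT^{1/2}$ and its inverse commute with each $R_i^{(m)}$.
\end{proof}

Thus every self-adjoint element of $\T_n$ has the form $A^*A-cI$. It
follows that $\T_n\subset\ca(\fL_n)$, and that for $T\in\T_n$ and
isometries $R\in\fR_n$ and $V\in\fL_n$,
\begin{equation}\label{E:invariant}
 R^*TR=T \quad\text{and}\quad
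 |\phi_0(V^*TV)-\phi_0(T)|\le 2\|T\|\,d(V).
\end{equation}
Likewise $\ip{T^{(\infty)}\theta,\theta}=\phi_0(T)$ for every wandering
vector $\theta$ of $\lambda^{(\infty)}$, because
$\|A^{(\infty)}\theta\|=\|A\xi\|$ for $A\in\fL_n$.

The next lemma plays the part of the outer cut-off functions of Hoffman and
Wermer; see \cite{Gam}.

\begin{lem}\label{L:cutoff}
Let $0<t\le1$, and let $B\in\fL_n$ satisfy $\|B\xi\|\le t^2$. Then there
are $C,D\in\fL_n$ with $C^*C+D^*D=I$, $\|BC\|\le t$ and
$\phi_0(C)\ge1-t$. In particular, $\|C\xi-\xi\|^2\le2t$ and
$\|D\xi\|^2\le2t$.
\end{lem}

\begin{proof}
Write $(1+t)I+t^{-2}B^*B=A^*A$, where $A$ is invertible in $\fL_n$ and
$\phi_0(A)>0$. Let $C=A^{-1}$. Then $\|C\|<1$ and $\|BC\|\le t$. Also
$\phi_0(A)\le\|A\xi\|\le1+t$, so $\phi_0(C)\ge1-t$. Factor $I-C^*C$ to
obtain $D$.
\end{proof}

We also need Cuntz's device of compressing by an aperiodic word \cite{Cu}.
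It is used in a similar form in \cite{Ken2}.

\begin{lem}\label{L:word}
If $Q$ is a polynomial of degree at most $m$ and $v=1^m2$, then $QL_v$ is
$\|Q\xi\|$ times an isometry.
\end{lem}

\begin{proof}
The operator $Q^*Q-\|Q\xi\|^2I$ is a combination of $L_w$ and $L_w^*$ for
$1\le|w|\le m$. For such $w$, the letter of $wv$ in position $m+1$ is $1$.
Hence $L_v^*L_wL_v=0$.
\end{proof}

\begin{defn}
A unital algebra homomorphism of $\fL_n$ into a non-zero unital C*-algebra
is \emph{isometry preserving} if it maps isometries to isometries. No
continuity is assumed.
\end{defn}

We abbreviate `unital completely positive' to u.c.p.

\begin{lem}\label{L:module}
Let $\pi:\fL_n\to\fC$ be isometry preserving.
\begin{enumerate}
\item $\pi$ maps isometric matrices over $\fL_n$ to isometric matrices, and
it is completely contractive.
\item If $\Phi$ is a u.c.p.\ map on $\fC$ and $\pi'=\Phi\pi$ is also an
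isometry preserving homomorphism, then
\[
 \Phi(\pi(A)^*x\,\pi(B))=\pi'(A)^*\Phi(x)\pi'(B)
 \quad\text{for } x\in\fC \text{ and } A,B\in\fL_n.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Isometries $V$ and $W$ have orthogonal ranges if and only if
$(V+zW)/\sqrt2$ is an isometry for all $z\in\bT$. So $\pi$ preserves this
relation. If $[A_{ij}]$ is an isometric matrix, then the
$V_j=\sum_iL_1^iL_2A_{ij}$ are isometries with orthogonal ranges. Hence
$\delta_{jk}I=\pi(V_j)^*\pi(V_k)=\sum_i\pi(A_{ij})^*\pi(A_{ik})$. By
Lemma~\ref{L:factor}, every strict contraction in $M_m(\fL_n)$ is the upper
half of an isometric matrix. This proves (1).

For (2), let $\|A\|<1$ and choose $D$ with $A^*A+D^*D=I$. Both $\pi$ and
$\pi'$ preserve this identity. So the Schwarz inequalities for $\Phi$ at
$\pi(A)$ and $\pi(D)$ are equalities. Now apply Choi's multiplicative
domain theorem \cite[Theorem~3.18]{Pau}.
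\end{proof}

In particular, an isometry preserving $\pi:\fL_n\to\B(\H)$ extends by
Arveson's theorem \cite{Arv} to a u.c.p.\ map $\tilde\pi$ on $\B(\F)$, and
\begin{equation}\label{E:extension}
 \tilde\pi(A^*B)=\pi(A)^*\pi(B)\quad\text{for } A,B\in\fL_n.
\end{equation}

Finally we recall Hamana's injective envelope \cite{Ham}; see also
\cite[Chapter~15]{Pau}. There are an injective C*-algebra $\fI_n$ and a
unital $*$-homomorphism $\rho:\ca(\fL_n)\to\fI_n$, completely isometric on
$\fL_n$, with the following properties.
\begin{enumerate}
\item[(E1)] A u.c.p.\ map on $\fI_n$ which is completely isometric on
$\rho(\fL_n)$ is completely isometric.
\item[(E2)] If a $*$-homomorphism of $\ca(\fL_n)$ is completely isometric
on $\fL_n$, then its kernel is contained in $\ker\rho$.
\end{enumerate}
The \emph{C*-envelope} of $\fL_n$ is $\fB_n=\rho(\ca(\fL_n))$.

Fix a u.c.p.\ map $\Psi:\fI_n\to\B(\F)$ with $\Psi\rho(A)=A$ for
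$A\in\fL_n$. It is completely isometric by (E1). By injectivity, there is a
u.c.p.\ map $\Theta:\B(\F)\to\fI_n$ with $\Theta\Psi=\mathrm{id}$.
Lemma~\ref{L:module} gives
\begin{equation}\label{E:module}
 \Psi(\rho(A)^*x\rho(B))=A^*\Psi(x)B \quad\text{and}\quad
 \Theta(A^*TB)=\rho(A)^*\Theta(T)\rho(B)
\end{equation}
for $A,B\in\fL_n$. In particular, $\Psi\rho$ is the identity on $\T_n$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Toeplitz operators and wandering vectors}\label{S:compress}

In one variable, a Toeplitz operator is unchanged when it is compressed by
an inner function. For $n\ge2$, a trigonometric polynomial is compressed to
a scalar by a suitable word, as in Lemma~\ref{L:word}. A general Toeplitz
operator is only a strong limit of these, and we want an estimate in norm.
The idea is to use one word where the first polynomial approximation is
accurate, a second word on most of what remains, and so on. The pieces can
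be glued together because the words have orthogonal ranges.

\begin{thm}\label{T:compress}
Let $T=T^*\in\T_n$ and $\ep>0$. There is an isometry $V\in\fL_n$ such that
\[
 d(V)<\ep \quad\text{and}\quad \|V^*TV-\phi_0(T)I\|<\ep .
\]
\end{thm}

\begin{proof}
After adding a scalar, we may suppose that $T=A^*A$ with $A\in\fL_n$. Fix
$0<\gamma<1$. Begin with $P_0=0$, $u_0=\mt$ and $X_0=I$. For $j\ge1$, make
the following choices in turn.
\begin{enumerate}
\item[(a)] Choose $0<t_j\le2^{-j}\gamma$ so small that
$\|DX_{j-1}\xi\|\le1/j$ for every contraction $D\in\fL_n$ with
$\|D\xi\|^2\le2t_j$.
\item[(b)] Choose a polynomial $P_j$ with $\|(A-P_j)\xi\|\le t_j^2$, and
put $Q_j=P_j-P_{j-1}$.
\item[(c)] Apply Lemma~\ref{L:word} to $Q_jL_{u_{j-1}1}$ to find a word
$u_j$, beginning with $u_{j-1}1$, such that $Q_jL_{u_j}$ is $\|Q_j\xi\|$
times an isometry. Put $w_j=u_j2$.
\item[(d)] Since $(A-P_j)L_{w_j}\xi=R_{w_j}(A-P_j)\xi$,
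Lemma~\ref{L:cutoff} applies to $(A-P_j)L_{w_j}$ and $t_j$. Let $C_j$ and
$D_j$ be the resulting operators. Put $E_j=C_jX_{j-1}$ and
$X_j=D_jX_{j-1}$.
\end{enumerate}

We have $E_j^*E_j=X_{j-1}^*X_{j-1}-X_j^*X_j$, and $X_j\to0$ strongly by
(a). So $\sum_jE_j^*E_j=I$. For $k>j$, the word $w_k$ begins with $u_j1$.
Hence the $L_{w_j}$ have orthogonal ranges. Therefore
$V_k=\sum_{j\le k}L_{w_j}E_j$ converges strongly to an isometry
$V\in\fL_n$. As $\ip{V\xi,\xi_{w_1}}=\phi_0(C_1)\ge1-t_1$, we obtain
$d(V)^2\le2t_1\le\gamma$.

Now write
\[
 (A-Q_1)V_k=\sum_{j=1}^k(A-P_j)L_{w_j}C_jX_{j-1}
 +\sum_{i=2}^kQ_i\Big(\sum_{j=i}^kL_{w_j}E_j\Big).
\]
The first sum has norm at most $\sum t_j\le\gamma$. The operator in
parentheses is a contraction with range contained in $\ran L_{u_i}$. So by
(c), the second sum has norm at most
\[
 \sum_{i\ge2}\|Q_i\xi\|\le\sum_{i\ge2}(t_i^2+t_{i-1}^2)\le2\gamma .
\]
Thus $\|(A-Q_1)V\|\le3\gamma$. Since $\ran V\subset\ran L_{u_1}$, the
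operator $Q_1V$ is $\|Q_1\xi\|$ times an isometry. Consequently
$\big|\,\|AV\eta\|-\|A\xi\|\,\big|\le4\gamma$ for every unit vector $\eta$.
It remains to take $\gamma$ sufficiently small.
\end{proof}

The last assertion of the next corollary is Kennedy's theorem
\cite{Ken1,Ken2}. The first locates a wandering vector in the range of any
given intertwiner, rather than in the closure of the range.

\begin{cor}\label{C:wander}
Let $X$ be a non-zero intertwiner for a $*$-extendible representation
$\sigma$. Then $XR$ is an isometry for some $R\in\fR_n$, so $\ran X$
contains a wandering vector. Hence every absolutely continuous
representation is type L and is spanned by wandering vectors.
\end{cor}

\begin{proof}
We have $L_i^*X^*XL_j=\delta_{ij}X^*X$ and $X\xi\ne0$. By the mirror image
of Theorem~\ref{T:compress}, there is an isometry $R'\in\fR_n$ such that
$(XR')^*XR'$ is invertible. Factor this operator as $B^*B$ with $B$
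invertible in $\fR_n$, and let $R=R'B^{-1}$. The vector $XR\xi$ is
wandering. The rest follows from the results of \cite{DLP} quoted in
Section~\ref{S:prelim}.
\end{proof}

\begin{cor}\label{C:simple}
Every isometry preserving homomorphism of $\fL_n$ is completely isometric.
Hence $\ker\rho$ contains every proper closed ideal of $\ca(\fL_n)$, and
$\fB_n$ is the unique simple quotient of $\ca(\fL_n)$.
\end{cor}

\begin{proof}
Let $\pi:\fL_n\to\B(\H)$ be isometry preserving. Let $A\in M_m(\fL_n)$ and
$0<c<\|A\|$. There is a column $P$ of polynomials such that the Toeplitz
operator $T=P^*(A^*A-c^2I)P$ has $\phi_0(T)>0$. By
Theorem~\ref{T:compress}, $V^*TV\ge\delta I$ for some isometry $V\in\fL_n$
and $\delta>0$. By \eqref{E:extension},
\[
 \pi(PV)^*\big(\pi(A)^*\pi(A)-c^2I\big)\pi(PV)\ge\delta I .
\]
So $\|\pi(A)\|>c$. Together with Lemma~\ref{L:module}, this proves the
first claim. It applies to the quotient map by any proper closed ideal, and
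(E2) completes the proof.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Locally analytic operators}\label{S:local}

The algebra $\ca(\fL_n)$ contains operators such as $AA^*$ which are not
Toeplitz, and Theorem~\ref{T:compress} does not apply to them. We handle
them by means of Toeplitz majorants. For a self-adjoint $T\in\B(\F)$,
define
\[
 p(T)=\inf\{\phi_0(G) : G\in\T_n,\ G\ge T\}.
\]
By the Hahn--Banach theorem, this is the largest value at $T$ of a state
which agrees with $\phi_0$ on $\T_n$. We need to know that normal states
suffice. This is in the spirit of the theorem of Hoffman and Rossi
\cite{HR} on weak-$*$ continuous representing measures; see \cite{BFZ} for
operator algebras. The last step of the proof is the classical projection
argument from prediction theory.

\begin{prop}\label{P:dual}
For self-adjoint $T\in\B(\F)$,
\[
 p(T)=\sup\{\ip{T^{(\infty)}\theta,\theta} :
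 \theta\in\F^{(\infty)} \text{ is wandering}\}.
\]
In particular, if a bounded net $T_k$ increases strongly to $T$, then
$p(T_k)$ increases to $p(T)$.
\end{prop}

\begin{proof}
If $G\ge T$ is Toeplitz and $\theta$ is wandering, then
$\phi_0(G)=\ip{G^{(\infty)}\theta,\theta}\ge\ip{T^{(\infty)}\theta,\theta}$.

For the converse, assume that $\|T\|\le1$, and fix $0<\delta<1$. Let $G$
range over the weak-$*$ compact convex set of self-adjoint elements of
$\T_n$ with $\|G\|\le3/\delta$. Let $\omega$ range over the normal states
of $\B(\F)$. The operator $G+cI$ dominates $T$ when
$c=\sup_\omega\omega(T-G)$. So by the minimax theorem \cite{Fan},
\[
 p(T)\le\min_G\sup_\omega\big(\omega(T-G)+\phi_0(G)\big)
 =\sup_\omega\Big(\omega(T)
   -\frac3\delta\big\|(\omega-\phi_0)|_{\T_n}\big\|\Big).
\]
Since $p(T)\ge-1$, there is a normal state $\omega$ with
$\omega(T)>p(T)-\delta$ and $\|(\omega-\phi_0)|_{\T_n}\|<\delta$.

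As $\T_n$ is weak-$*$ closed, $(\phi_0-\omega)|_{\T_n}$ has a self-adjoint
normal extension to $\B(\F)$ of norm less than $\delta$. Let $\nu$ be the
positive part of this extension. Then $\omega+\nu\ge\phi_0$ on positive
Toeplitz operators. Represent $\omega$ and $\nu$ by vectors
$\alpha,\beta\in\F^{(\infty)}$, and regard $\eta=\alpha\oplus\beta$ as a
vector in $\F^{(\infty)}$. Then $\|\eta\|^2<1+\delta$, while
\[
 \|(I-A)^{(\infty)}\eta\|^2\ge\|(I-A)\xi\|^2\ge1
 \quad\text{for } A\in\fL_{n,0}.
\]
Let $\eta_0$ be the component of $\eta$ orthogonal to
$\fL_{n,0}^{(\infty)}\eta$. We get $\|\eta_0\|\ge1$ and
$\|\eta-\eta_0\|^2<\delta$. For $w\ne\mt$, the vector
$L_w^{(\infty)}\eta_0$ lies in the closure of $\fL_{n,0}^{(\infty)}\eta$.
So $\theta=\eta_0/\|\eta_0\|$ is wandering. It is within $3\sqrt\delta$ of
$\alpha\oplus0$, whence
$\ip{T^{(\infty)}\theta,\theta}>p(T)-\delta-6\sqrt\delta$.
\end{proof}

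\begin{prop}\label{P:polar}
Let $Y\in\T_n$, $c=p(Y^*Y)^{1/2}$ and $\ep>0$. There are isometries
$V,W\in\fL_n$ with $d(V)<\ep$ and $\|YV-cW\|<\ep$.
\end{prop}

\begin{proof}
Let $\gamma=\ep/4$. By Proposition~\ref{P:dual}, there are a Toeplitz
operator $G\ge Y^*Y$ and a wandering vector $(\theta_j)\in\F^{(\infty)}$
with $\sum_j\|Y\theta_j\|^2>\phi_0(G)-\gamma^2$. The isometries $R_1^jR_2$
have orthogonal ranges, so $\theta=\sum_jR_1^jR_2\theta_j$ is a wandering
vector in $\F$. Since $Y$ is Toeplitz, $(R_1^jR_2)^*Y\theta=Y\theta_j$.
Therefore
\[
 \phi_0(G)-\gamma^2<\|Y\theta\|^2\le c^2\le\phi_0(G)=\ip{G\theta,\theta}.
\]
In particular, $\|Y\theta\|$ is within $\gamma$ of $c$.

For polynomials $P$ and $Q$, consider
\begin{align*}
 H&=P^*GP-P^*Y^*Q-Q^*YP+Q^*Q\\
  &=P^*(G-Y^*Y)P+(YP-Q)^*(YP-Q).
\end{align*}
The first line shows that $H$ is Toeplitz, and the second that it dominates
$(YP-Q)^*(YP-Q)$. Choose $P$ and $Q$ so that $P\xi$ is a unit vector within
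$\gamma$ of $\theta$, and $Q\xi$ is within $\gamma$ of $Y\theta$. Take the
approximations close enough that $\phi_0(H)<\gamma^2$.

Multiply both $P$ and $Q$ on the right by $L_v$, where $v=1^m2$ and $m$
exceeds their degrees. This applies $R_v$ to $P\xi$ and $Q\xi$, and leaves
$\phi_0(H)$ unchanged. By Lemma~\ref{L:word}, $P$ is now an isometry with
$d(P)<\gamma$, and $Q=sW_0$ for an isometry $W_0\in\fL_n$ and a scalar $s$
with $|s-c|<2\gamma$. Theorem~\ref{T:compress} provides an isometry $V_0$
with $d(V_0)<\gamma$ and $V_0^*HV_0\le\gamma^2I$. Thus
$\|YPV_0-sW_0V_0\|\le\gamma$. Take $V=PV_0$ and $W=W_0V_0$.
\end{proof}

\begin{defn}
An operator $T\in\B(\F)$ is \emph{locally analytic} if for every
$A\in\fL_n$ and $\ep>0$, there is an isometry $V\in\fL_n$ with $d(V)<\ep$
and $\dist(TAV,\fL_n)<\ep$.
\end{defn}

\begin{cor}\label{C:local}
The locally analytic operators form a norm closed algebra which contains
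$\ca(\fL_n)$ and $\Psi(\fB_n)$.
\end{cor}

\begin{proof}
This set is clearly norm closed and contains $\fL_n$. It contains $B^*$ for
$B\in\fL_n$, by Proposition~\ref{P:polar} applied to $Y=B^*A$.

Let $T$ and $T'$ be locally analytic. Choose $V$ so that $T'AV$ is close to
some $B\in\fL_n$. If $V'$ is chosen with $T(AV)V'$ close to $\fL_n$, then
$(T+T')AVV'$ is close to $\fL_n$. If $V'$ is chosen with $TBV'$ close to
$\fL_n$, then $TT'AVV'$ is close to $\fL_n$. In view of \eqref{E:subadd},
we have an algebra, and it contains $\ca(\fL_n)$.

Finally, if $T\in\ca(\fL_n)$, then $\Psi(\rho(T))AV-B=\Psi\rho(TAV-B)$ by
\eqref{E:module}. So $\Psi(\rho(T))$ is locally analytic as well.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A Douglas--Rudin Theorem}\label{S:DR}

Douglas and Rudin \cite{DR} showed that the functions $f\bar u$, with
$f\in H^\infty$ and $u$ inner, are norm dense in $L^\infty(\bT)$. To obtain
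such a result from Corollary~\ref{C:local}, we need denominators which are
unitary in $\fB_n$. In one variable, the fact that an inner function $u$ is
unitary can be seen inside $H^2$: for each $h\in H^2$, the distance from
$z^kh$ to $uH^2$ tends to zero. This suggests a definition.

\begin{defn}
An isometry $U\in\fL_n$ is \emph{full} if for every $\eta\in\F$ and
$\ep>0$, there is an isometry $R\in\fR_n$ with $\dist(R\eta,\ran U)<\ep$.
\end{defn}

It is enough to test a dense set of vectors $\eta$. Since $\ran U$ is
invariant for $\fR_n$, a further isometry in $\fR_n$ does not increase the
distance to $\ran U$. So by composing, one $R$ can be found which works for
finitely many vectors and finitely many full isometries at once.

\begin{prop}\label{P:full}
An isometry $U\in\fL_n$ is full if and only if $\rho(U)$ is unitary.
\end{prop}

\begin{proof}
Suppose that $U$ is full, and let $q=I-\rho(UU^*)$. By the Schwarz
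inequality, $0\le\Psi(q)\le I-UU^*$. There is a net of isometries
$R_\alpha\in\fR_n$ such that $(I-UU^*)R_\alpha\to0$ strongly. Let $\Psi'$
be a point weak-$*$ cluster point of the maps
$R_\alpha^*\Psi(\cdot)R_\alpha$. Then $\Psi'$ is u.c.p., $\Psi'\rho(A)=A$
for $A\in\fL_n$, and $\Psi'(q)=0$. By (E1), $q=0$.

Conversely, suppose that $\rho(U)$ is unitary, and let $P$ be a polynomial.
By Proposition~\ref{P:polar}, there are $C\in\fL_n$ and isometries
$V\in\fL_n$ and $R\in\fR_n$ with $\|U^*PV-C\|<\ep$ and
$\|V\xi-R\xi\|<\ep$. Apply $\rho$ and multiply by $\rho(U)$ to get
$\|PV-UC\|<\ep$. Hence $\|RP\xi-UC\xi\|<(1+\|P\|)\ep$.
\end{proof}

It is not obvious that there are any full isometries other than the
scalars. We build them by successive corrections which are small in the
$2$-norm, as Aleksandrov \cite{Ale} did for inner functions on the ball.
Each correction redirects the isometry on approximate eigenvectors of
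$L_1$, and this is enough to enlarge the range in a prescribed direction.
The representation $\pi$ in the next two statements is needed only in
Section~\ref{S:wild}.

\begin{lem}\label{L:step}
Let $T$ be locally analytic, let $\pi:\fL_n\to\B(\H)$ be isometry
preserving, and let $x\in\H$ be a unit vector. Given an isometry
$U\in\fL_n$, a polynomial $P$ and $0<\delta<1$, there are isometries
$U'\in\fL_n$ and $R\in\fR_n$ such that
\begin{enumerate}
\item $\|(U'-U)\xi\|<\delta$;
\item $\dist(TU',\fL_n)<\dist(TU,\fL_n)+\delta$;
\item $\|\pi(U')^*x\|<\|\pi(U)^*x\|+\delta$;
\item $\dist(RP\xi,\ran U')<\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $0<\kappa<1/6$ and $\gamma=\kappa\delta^2/4$. We show that the
conclusions hold once $\kappa$ is small enough in terms of $\delta$,
$\|P\|$ and $\|T\|$.

First we isolate the part of $P$ which is orthogonal to $U$. By
Proposition~\ref{P:polar}, there are an isometry $V\in\fL_n$ and
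$C\in\fL_n$ with $d(V)<\gamma$ and $\|U^*PV-C\|<\gamma$. Let $D=PV-UC$.
Then
\[
 PV=UC+D,\qquad \|U^*D\|<\gamma \qquad\text{and}\qquad \|D\|\le\|P\|+1 .
\]
These relations persist when $V$, $C$ and $D$ are multiplied on the right
by a common isometry. Do this three times, keeping $d(V)<\gamma$, to
arrange in turn that
\[
 \dist(TD,\fL_n)<\gamma,\qquad \|D^*D-s^2I\|<\gamma
 \qquad\text{and}\qquad \|\pi(D)^*x\|<\gamma,
\]
where $0\le s\le\|P\|+1$. The first uses local analyticity, and the second
uses Theorem~\ref{T:compress}. For the third, multiply by a suitable $L_w$,
noting that $\sum_{|w|=k}\|\pi(DL_w)^*x\|^2\le\|D\|^2$ for every $k$. Each
estimate survives the later multiplications. Choose an isometry
$R'\in\fR_n$ with $\|V\xi-R'\xi\|<\gamma$. Then
\begin{equation}\label{E:PV}
 \|PV\xi-R'P\xi\|\le\gamma\|P\| .
\end{equation}

If $s\le\delta/2$, then
$\|R'P\xi-UC\xi\|\le\gamma\|P\|+\delta/2+\sqrt\gamma$. In this case, take
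$U'=U$ and $R=R'$. Otherwise put $Z=D/s$. Then $\|Z\|\le2$, and each of
\[
 \|U^*Z\|,\qquad \|Z^*Z-I\|,\qquad \dist(TZ,\fL_n),\qquad \|\pi(Z)^*x\|
\]
is less than $\kappa$.

Next we splice $Z$ into $U$. For $0<r<1$, define
\[
 E=r(I-L_1)(I-r^2L_1)^{-1} \quad\text{and}\quad
 F=(1-r^2)L_2(I-r^2L_1)^{-1}.
\]
A direct calculation gives $E^*E+F^*F=I$ and $F=L_2(I-rE)$. Since
$\phi_0(E)=r$, we have $E\to I$ and $F\to0$ strongly as $r\to1$. Fix $r$ so
that
\begin{equation}\label{E:r}
 \|(I-E)\eta\|+\|F\eta\|<\kappa
 \quad\text{for } \eta=\xi \text{ and } \eta=C\xi .
\end{equation}
Let $M=UE+ZF$. Then $\|M^*M-I\|<3\kappa$ and $\|M\xi-U\xi\|<2\kappa$. Write
$M^*M=A^*A$, where $A$ is invertible in $\fL_n$ and $\phi_0(A)>0$. The
operator $U'=MA^{-1}$ is an isometry with the same range as $M$. Moreover
\[
 \|A^{-1}\|\le(1-3\kappa)^{-1/2} \quad\text{and}\quad
 \phi_0(A^{-1})\ge(1+3\kappa)^{-1/2}.
\]
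Hence $\|A^{-1}\xi-\xi\|^2\le(1-3\kappa)^{-1}-2(1+3\kappa)^{-1/2}+1$, and
(1) holds for small $\kappa$. So do (2) and (3), because
\begin{align*}
 \dist(TU',\fL_n)&\le(1-3\kappa)^{-1/2}\big(\dist(TU,\fL_n)+\kappa\big),\\
 \|\pi(U')^*x\|&\le(1-3\kappa)^{-1/2}\big(\|\pi(U)^*x\|+\kappa\big).
\end{align*}

It remains to check (4). Let $\zeta=N^{-1/2}\sum_{j=0}^{N-1}L_1^j\xi$. As
$\|(I-L_1)\zeta\|^2=2/N$, we may fix $N$ with $\|E\zeta\|<\kappa$. The unit
vector $\theta=L_2\zeta$ is wandering, because $w21^j=21^i$ forces $w=\mt$.
So $\theta=R''\xi$ for an isometry $R''\in\fR_n$. Using
$F\zeta-\theta=-rL_2E\zeta$, we find that
\[
 M(C\theta+s\zeta)-PV\theta
 =R''\big(U(E-I)C\xi+ZFC\xi\big)+(sU-rDL_2)E\zeta .
\]
By \eqref{E:r}, this vector has norm at most $(4+2\|P\|)\kappa$. By
\eqref{E:PV}, $PV\theta=R''PV\xi$ is within $\gamma\|P\|$ of $R''R'P\xi$.
So (4) holds with $R=R''R'$ when $\kappa$ is small.
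\end{proof}

\begin{prop}\label{P:construct}
Let $T$, $\pi$ and $x$ be as in Lemma~$\ref{L:step}$, and suppose that
$\pi$ is weak-$*$ continuous. For every isometry $U_0\in\fL_n$ and $\ep>0$,
there is a full isometry $U$ with $\|(U-U_0)\xi\|\le\ep$ such that
\[
 \dist(TU,\fL_n)\le\dist(TU_0,\fL_n)+\ep \quad\text{and}\quad
 \|\pi(U)^*x\|\le\|\pi(U_0)^*x\|+\ep .
\]
\end{prop}

\begin{proof}
Let $P_k$ list the polynomials with complex rational coefficients, each one
infinitely often. Apply Lemma~\ref{L:step} to $U_{k-1}$, $P_k$ and a number
$\delta_k\le2^{-k}\min\{\ep,1\}$. This yields isometries $U_k\in\fL_n$ and
$R^{[k]}\in\fR_n$, and a vector $\eta_k$, such that $U_k$ lies in the open
set of isometries
\[
 \mathcal U_k=\{U : \|R^{[k]}P_k\xi-U\eta_k\|<2^{-k}\}.
\]
Choose $r_k>0$ so that $\mathcal U_k$ contains the closed ball of radius
$r_k$ about $U_k$, and require that $\delta_j\le2^{-j}r_k$ for all $j>k$.
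Then $U_k$ converges strongly to an isometry $U$ which lies in every
$\mathcal U_k$. So $U$ is full. The functions $\dist(TU,\fL_n)$ and
$\|\pi(U)^*x\|$ are weak-$*$ lower semicontinuous in $U$, because $\fL_n$
is weak-$*$ closed and $\pi$ is weak-$*$ continuous. The three estimates
now follow from $\sum\delta_k\le\ep$.
\end{proof}

\begin{thm}\label{T:DR}
\hfill
\begin{enumerate}
\item The full isometries form a dense $G_\delta$ subset of the isometries
in $\fL_n$ in the strong operator topology.
\item If $T$ is locally analytic and $\ep>0$, there is a full isometry $U$
with $\dist(TU,\fL_n)<\ep$.
\item The elements $\rho(A)\rho(U)^*$, with $A\in\fL_n$ and $U$ full, are
norm dense in $\fB_n$. The elements $\rho(AA^*)$ are norm dense in the
positive cone of $\fB_n$.
\end{enumerate}
\end{thm}

\begin{proof}
For fixed $\eta$ and $\ep$, the condition in the definition of fullness is
open in $U$. So the full isometries form a $G_\delta$. They are dense by
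Proposition~\ref{P:construct}, with $T=0$ and $\pi$ the identity
representation. For (2), apply the same proposition to an isometry $U_0$
for which $\dist(TU_0,\fL_n)$ is small.

If $T\in\ca(\fL_n)$, then Corollary~\ref{C:local} and (2) give
$\|TU-A\|<\ep$ for some full $U$ and $A\in\fL_n$. As $\rho(U)$ is unitary,
$\|\rho(T)-\rho(A)\rho(U)^*\|<\ep$. Finally if $y\ge0$ and $y^{1/2}$ is
close to $\rho(A)\rho(U)^*$, then $y$ is close to $\rho(AA^*)$.
\end{proof}

\begin{cor}\label{C:infinite}
For every non-zero $x\in\fB_n$, there is an isometry $W\in\fL_n$ such that
$x\rho(W)$ is left invertible. Thus $\fB_n$ is purely infinite.
\end{cor}

\begin{proof}
Let $\|x\|=1$. Choose a full $U$ and $A\in\fL_n$ with
$\|x\rho(U)-\rho(A)\|<1/4$. Then $\|A\|>3/4$. By Lemma~\ref{L:word}, there
is an isometric polynomial $P$ with $\|AP\xi\|>3/4$. By
Theorem~\ref{T:compress}, there is an isometry $V$ such that $APV$ is
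bounded below by $3/4$. Hence $x\rho(UPV)$ is bounded below by $1/2$.
\end{proof}

Cuntz proved that all $n$-tuples of isometries with $\sum S_iS_i^*=I$
generate the same C*-algebra. Here is the corresponding statement for
$\fL_n$. It also presents $\fB_n$ by generators and relations.

\begin{thm}\label{T:unique}
Let $\pi:\fL_n\to\B(\H)$ be a unital homomorphism which takes isometries to
isometries and full isometries to unitaries, where $\H\ne\{0\}$. Then there
is exactly one u.c.p.\ map $\Pi:\fB_n\to\B(\H)$ with $\Pi\rho=\pi$ on
$\fL_n$, and it is a $*$-isomorphism onto $\ca(\pi(\fL_n))$.

Consequently, $\ker\rho$ is the closed ideal generated by the projections
$I-UU^*$ with $U$ full.
\end{thm}

\begin{proof}
Such a map $\Pi$ exists by Arveson's extension theorem, since $\pi$ is
completely contractive. By Lemma~\ref{L:module},
$\Pi(x\rho(A))=\Pi(x)\pi(A)$ for $x\in\fB_n$ and $A\in\fL_n$. If $U$ is
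full, it follows that $\Pi(x\rho(U)^*)\pi(U)=\Pi(x)$, and so
$\Pi(x\rho(U)^*)=\Pi(x)\pi(U)^*$. Thus for $y=\rho(A)\rho(U)^*$, we have
\[
 \Pi(y)=\pi(A)\pi(U)^* \quad\text{and}\quad \Pi(xy)=\Pi(x)\Pi(y).
\]
By Theorem~\ref{T:DR}, $\Pi$ is unique and multiplicative. It is injective
because $\fB_n$ is simple.

The ideal generated by the projections $I-UU^*$ is contained in $\ker\rho$.
By the first part, the quotient map by this ideal factors through $\rho$.
So the two ideals coincide.
\end{proof}

\begin{rem}
The theorem applies to the restriction of any unital $*$-representation of
$\fB_n$. So all of these have the unique extension property, which is to
say that $\fL_n$ is hyperrigid in $\fB_n$ in the sense of Arveson
\cite{Arv_hyper}.

Also $\ker\rho$ is strictly larger than the ideal $\fK$ of compact
operators. It contains $\fK$ by Corollary~\ref{C:simple}. Suppose that
$U\in\fL_n$ is an isometry whose range has finite codimension $k$. Then
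$\sum_i\ran R_iU=\sum_i\ran UR_i$ has codimension $1+nk=1+k$, so $k=0$. As
$U^*\xi$ is a multiple of $\xi$, the unitary $U$ is a scalar. Hence
$I-UU^*$ has infinite rank for every non-scalar full isometry $U$.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Automatic absolute continuity}\label{S:auto}

A character of $L^\infty(\bT)$ takes inner functions to unimodular scalars,
but it is not weak-$*$ continuous on $H^\infty$. In this section we show
that for $n\ge2$, such behaviour requires a non-separable space. The model
is the theorem of Feldman and Fell \cite{FF} on separable representations
of properly infinite von Neumann algebras. The first step is a countable
additivity criterion. It is related to the peaking arguments for singular
functionals in \cite{KY}.

\begin{lem}\label{L:additive}
Suppose that $\pi:\fL_n\to\B(\H)$ is isometry preserving but not weak-$*$
continuous. Then there are a unit vector $x\in\H$ and $E_j\in\fL_n$ such
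that $\sum_jE_j^*E_j=I$ in the strong operator topology, while
$\sum_j\|\pi(E_j)x\|^2\le1/2$.
\end{lem}

\begin{proof}
By the Krein--Smulian theorem, a functional on $\fL_n$ which is
\sot-continuous on the unit ball is weak-$*$ continuous. So there are
contractions $A_k\in\fL_n$ with $A_k\xi\to0$ such that $\pi(A_k)$ does not
tend strongly to $0$. Lemma~\ref{L:cutoff} provides contractions
$C_k\in\fL_n$ with $C_k\to I$ strongly and $\|A_kC_k\|\to0$. Since
\[
 \pi(A_k)=\pi(A_kC_k)+\pi(A_k)(I-\pi(C_k)),
\]
the contractions $\pi(C_k)$ do not converge strongly to $I$. Hence they
have a \wot-cluster point $Z\ne I$. Taking convex combinations of tails of
the sequence, we obtain a net of contractions $C_\alpha\in\fL_n$ with
$C_\alpha\to I$ and $\pi(C_\alpha)\to Z$ strongly. Choose a unit vector of
the form $x=(I-Z)y$.

For $s>0$, the function $g_s(z)=(1-z)/(1+s-z)$ is analytic near the closed
disk, and has modulus less than $1$ on it. So $g_s(C_\alpha)$ is a strict
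contraction by von Neumann's inequality. Moreover $g_s(C_\alpha)\to0$ and
$\pi(g_s(C_\alpha))\to g_s(Z)$ strongly, and
\[
 \|g_s(Z)x-x\|=s\|g_s(Z)y\|\le s\|y\| .
\]
Therefore we can recursively choose strict contractions $D_j\in\fL_n$ so
that, with $X_0=I$ and $X_j=D_jX_{j-1}$,
\[
 \|\pi(D_j)x-x\|<2^{-j-2} \quad\text{and}\quad \|X_j\xi\|<1/j .
\]
Then $X_j\to0$ strongly, while $\|\pi(X_j)x-x\|\le1/4$. Factor
$I-D_j^*D_j=B_j^*B_j$ and let $E_j=B_jX_{j-1}$. We have
$\sum_{j\le k}E_j^*E_j=I-X_k^*X_k$. By \eqref{E:extension},
$\sum_{j\le k}\|\pi(E_j)x\|^2=1-\|\pi(X_k)x\|^2\le7/16$.
\end{proof}

\begin{thm}\label{T:auto}
Every isometry preserving representation of $\fL_n$ on a separable Hilbert
space is weak-$*$ continuous. Hence for a $*$-extendible representation
$\sigma$ of $\fA_n$ on a separable space, the following are equivalent:
\begin{enumerate}
\item $\sigma$ is absolutely continuous.
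\item $\sigma$ extends to an algebra homomorphism of $\fL_n$ which takes
isometries to isometries.
\end{enumerate}
The extension in $(2)$ is unique.
\end{thm}

\begin{proof}
Suppose that $\pi$ is isometry preserving and not weak-$*$ continuous. Take
$x$ and $E_j$ from Lemma~\ref{L:additive}. For each infinite word
$a=a_1a_2\dots$, define an isometry in $\fL_n$ by the strongly convergent
sum
\[
 V_a=\sum_{j\ge1}L_1^jL_2L_{a_1\dots a_j}E_j .
\]
If $a$ and $b$ first differ in position $k+1$, then
$V_a^*V_b=\sum_{j\le k}E_j^*E_j$. By \eqref{E:extension},
$0\le\ip{\pi(V_b)x,\pi(V_a)x}\le1/2$. So the $\pi(V_a)x$ are uncountably
many unit vectors at mutual distance at least $1$, and the space is not
separable.

This shows that (2) implies (1), and that the extension is unique. If (1)
holds, then $\sigma\oplus\lambda$ is type L. So $\sigma$ has a weak-$*$
continuous extension $\pi$ to $\fL_n$. Let $V\in\fL_n$ be an isometry and
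let $X$ be an intertwiner. Then $\pi(V)X=XV$, and $V^*X^*XV=X^*X$ by the
mirror image of \eqref{E:invariant}. Thus $\pi(V)$ is isometric on
$\ran X$. Every vector lies in such a range, so (2) holds.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The C*-envelope is a wild factor}\label{S:wild}

A C*-algebra is \emph{monotone complete} if each bounded increasing net of
self-adjoint elements has a least upper bound. A state is \emph{normal} if
it preserves these suprema. Monotone complete C*-algebras are AW*-algebras
\cite{SW}. We have seen that the injective envelope $\fI_n$ contains
$\fB_n$, and suprema are easy to produce there. Our task is to show that
they fall back into $\fB_n$. The continuity of $p$ along increasing nets
will show that they come from locally analytic operators, and then
Theorem~\ref{T:DR} applies.

\begin{thm}\label{T:monotone}
The C*-envelope $\fB_n$ of $\fL_n$ is monotone complete. It is a simple
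AW*-factor of type {\upshape III}.
\end{thm}

\begin{proof}
Let $y_k$ be a bounded increasing net in $\fB_n$. We may suppose that
$0\le y_k\le I$. The operators $T_k=\Psi(y_k)$ increase strongly to some
$T\in\B(\F)$. Put $y=\Theta(T)\in\fI_n$. Then $y\ge\Theta(T_k)=y_k$ for all
$k$. If $z$ is any other upper bound, then $\Psi(z)\ge T$ and so $z\ge y$.
Thus it suffices to prove that $y\in\fB_n$.

We claim that $T$ is locally analytic. Fix $A\in\fL_n$ and $\gamma>0$, and
let $c=p(A^*TA)$. Choose $G\in\T_n$ with $G\ge A^*TA$ and
$\phi_0(G)<c+\gamma$. By Proposition~\ref{P:dual}, there is an index $k$
with $p(A^*T_kA)>c-\gamma$. By Theorem~\ref{T:DR}, there is $B\in\fL_n$
with $\|\rho(A)^*y_k\rho(A)-\rho(BB^*)\|<\gamma$. Applying $\Psi$ gives
\begin{equation}\label{E:BB}
 \|A^*T_kA-\Psi\rho(BB^*)\|<\gamma .
\end{equation}
If $G'\in\T_n$ and $G'\ge BB^*$, then
$G'=\Psi\rho(G')\ge A^*T_kA-\gamma I$. Hence $p(BB^*)>c-2\gamma$. On the
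other hand, the Schwarz inequality and \eqref{E:BB} show that
$BB^*\le\Psi\rho(BB^*)\le A^*T_kA+\gamma I$.

Apply Proposition~\ref{P:polar} to $Y=B^*$. We obtain an isometry
$V\in\fL_n$ with
\[
 V^*BB^*V\ge(c-2\gamma)I
\]
and with $d(V)$ as small as we please. By \eqref{E:invariant}, we may
suppose that $d(V)<\gamma$ and $\phi_0(V^*GV)<c+\gamma$. Multiply $V$ on
the right by an isometry from Theorem~\ref{T:compress}, so that in addition
$V^*GV\le(c+\gamma)I$. Then
\[
 (c-3\gamma)I\le V^*A^*T_kAV\le V^*A^*TAV\le(c+\gamma)I .
\]
Since $0\le T-T_k\le I$, it follows that $\|(T-T_k)AV\|\le2\sqrt\gamma$.
Now $T_k$ is locally analytic by Corollary~\ref{C:local}. So there is an
isometry $V'$ with $d(V')<\gamma$ and $\dist(T_kAVV',\fL_n)<\gamma$.
Therefore $d(VV')<2\gamma$ and $\dist(TAVV',\fL_n)<2\sqrt\gamma+\gamma$.
This proves the claim.

Given $\ep>0$, Theorem~\ref{T:DR} now provides a full isometry $U$ and
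$C\in\fL_n$ with $\|TU-C\|<\ep$. Apply $\Theta$ and use \eqref{E:module} to
get $\|y\rho(U)-\rho(C)\|<\ep$. As $\rho(U)$ is unitary, $y$ is within
$\ep$ of $\rho(CU^*)$. Hence $y\in\fB_n$.

So $\fB_n$ is monotone complete. It is simple by Corollary~\ref{C:simple},
and thus is a factor. By Corollary~\ref{C:infinite}, each non-zero
projection dominates one which is equivalent to $I$. Since $\rho(L_1)$ is a
proper isometry, all non-zero projections are infinite.
\end{proof}

We record a special case of the formula for the supremum. If a bounded net
$G_k$ in $\T_n$ increases strongly to $G$, then
\begin{equation}\label{E:sup}
 \sup_k\rho(G_k)=\Theta(G)=\rho(G) \quad\text{in } \fB_n .
\end{equation}
So the order structure of $\fB_n$ is compatible with the weak-$*$ topology
of the Toeplitz operators. In spite of this, $\fB_n$ has no predual.

\begin{thm}\label{T:wild}
Let $\Pi$ be a unital $*$-representation of $\fB_n$ on a non-zero Hilbert
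space $\H$. Then $\Pi\rho$ is not weak-$*$ continuous on $\fL_n$, and $\H$
is not separable. Moreover $\fB_n$ has no normal state. In particular, it
is not isomorphic to a von Neumann algebra.
\end{thm}

\begin{proof}
Let $\pi=\Pi\rho|_{\fL_n}$ and let $x$ be a unit vector. There is a word
$w$ of length two with $\|\pi(L_w)^*x\|\le1/2$. If $\pi$ were weak-$*$
continuous, then Proposition~\ref{P:construct} with $T=0$ and $U_0=L_w$
would give a full isometry $U$ with $\|\pi(U)^*x\|\le3/4$. But $\pi(U)$ is
unitary. So $\pi$ is not weak-$*$ continuous, and $\H$ is not separable by
Theorem~\ref{T:auto}.

Suppose that $\omega$ is a normal state on $\fB_n$, and take $\Pi$ to be
its GNS representation, with cyclic vector $\Omega$. For each unitary
$u\in\fB_n$, the state $\omega(u^*\cdot u)$ is normal, and the vectors
$\Pi(u)\Omega$ span a dense subspace. Hence $\Pi(y_k)\to I$ strongly
whenever $y_k$ increases to $I$ in $\fB_n$. Let $E_j\in\fL_n$ satisfy
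$\sum_jE_j^*E_j=I$ strongly. By \eqref{E:sup}, it follows that
$\sum_j\|\pi(E_j)x\|^2=\|x\|^2$ for all $x$. Lemma~\ref{L:additive} now
shows that $\pi$ is weak-$*$ continuous, contrary to the first paragraph.
\end{proof}

\begin{rem}
Boundary representations factor through the C*-envelope \cite{Arv}. So no
boundary representation of $\fL_n$ is weak-$*$ continuous, and none acts on
a separable space. This contrasts with the classical situation, where the
bilateral shift gives a weak-$*$ continuous representation of $H^\infty$
which generates the envelope. The theorem also shows that separability
cannot be omitted from the first assertion of Theorem~\ref{T:auto}.
\end{rem}

\begin{ques}
The algebra $L^\infty(\bT)$ is also the injective envelope of $H^\infty$.
Is $\fB_n=\fI_n$? By Corollary~\ref{C:local} and the argument used for
Theorem~\ref{T:monotone}, this asks whether every operator in $\Psi(\fI_n)$
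is locally analytic.
\end{ques}

\begin{ques}
Does the isomorphism class of $\fB_n$ depend on $n$?
\end{ques}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Examples of type L algebras spanned by unitaries}\label{S:example}

By Theorem~\ref{T:wild}, no absolutely continuous representation makes all
of the full isometries unitary. We finish by constructing representations
which do this for countably many of them. They are inductive limits of the
left regular representation, in the same way that $L^2(\bT)$ is the closed
union of the spaces $\bar z^kH^2$. Recall that $\fL_n$ itself contains no
unitaries except for scalars.

\begin{thm}\label{T:example}
Let $U_1,U_2,\dots$ be full isometries. There is a type L representation on
a separable space whose extension $\pi$ to $\fL_n$ takes every $U_i$ to a
unitary. In particular, there is a type L free semigroup algebra on $n$
generators which is the \wot-closed linear span of its unitary elements.
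\end{thm}

\begin{proof}
Recursively choose isometries $R^{[k]}\in\fR_n$ so that
\[
 \dist\big(R^{[k]}R^{[k-1]}\cdots R^{[j]}\xi_w,\ \ran U_i\big)<1/k
 \quad\text{whenever } i,\,j,\,|w|\le k .
\]
This is possible because only finitely many vectors and full isometries
occur at each stage. Let $\H$ be the inductive limit of copies of $\F$
under these maps. Thus there are isometries $J_k:\F\to\H$ with
$J_{k+1}R^{[k]}=J_k$ whose ranges have dense union. The formula
$\pi(A)J_k=J_kA$ defines an isometry preserving representation of $\fL_n$.
It is weak-$*$ continuous by Theorem~\ref{T:auto}. So its restriction to
$\fA_n$ is type L by Corollary~\ref{C:wander}.

Applying $J_{k+1}$ to the inequality above shows that $J_j\xi_w$ is within
$1/k$ of $\ran\pi(U_i)$ for all large $k$. The vectors $J_j\xi_w$ span
$\H$. Hence the isometry $\pi(U_i)$ is surjective.

By Theorem~\ref{T:DR}, the sequence $U_i$ can be chosen to be \sot-dense in
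the isometries of $\fL_n$. Then each $\pi(L_w)$ is a \wot-limit of
unitaries $\pi(U_i)$. So these span the free semigroup algebra
$\pi(\fL_n)$.
\end{proof}

\end{document}
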